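# Sharp Asymptotics for the Length and Area of Arbitrarily Accurate Composite Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic cost of cancelling a systematic amplitude error to order $n$ in a single-qubit operation. The shortest correcting sequence of $2\pi$ pulses has $(\sqrt3+o(1))n$ pulses; the earlier bounds were $n$ and $2n$. With unrestricted resonant controls, the least pulse area is asymptotic to $4\sqrt{6\sqrt3-9}\,n$ for a general gate, to $8\lambda n$ for NOT and phase gates, and to $4\lambda n$ for population inversion. Here $\lambda$ is the Laplace limit constant. The proofs treat the fidelity as a function with Taylor data prescribed at two points, and represent it by an integral with one dominant saddle point.

*2020 Mathematics Subject Classification:* 81Q93, 41A60, 31A15.

*Keywords & Phrases:* composite pulses, robust quantum control, quantum speed limit, two-point Taylor conditions, Laplace's method, logarithmic potentials.

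## 1. Introduction

Low, Yoder and Chuang [6] studied how many pulses are needed to rotate a qubit with error $O(\epsilon^{n+1})$ when every pulse has the same unknown relative amplitude error $\epsilon$. For sequences of $2\pi$ pulses they showed that more than $n$ are needed, and they gave sequences with $2n$. The true constant was left open. We prove that it is $\sqrt3$.

Van Damme, Ansel, Glaser and Sugny [11] considered the corresponding problem for continuous controls, where the cost is the duration. They computed the first three orders for population inversion and noted that the times grow linearly. We prove linear growth and find the slope, for inversion and for every gate.

The usual approach is to solve nonlinear equations for the pulse phases, which is practical only for small $n$. We work with the fidelity, a single real function. Robustness makes it flat to order $2n+1$ at the nominal amplitude, and a symmetry then makes it flat to order $n$ at a second point. To construct pulses, we take its derivative to be essentially the $n$th power of a fixed polynomial and apply Laplace's method. The lower bounds come from a maximum principle. The same explicit function is extremal in both arguments, so the constants agree.

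Sections 2 and 3 contain the method. Section 4 treats $2\pi$ pulses and Section 5 the area of a general gate. A final section deals with NOT gates, phase gates and inversion.

## 2. Pulses and functions prescribed at two points

Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices, and put
$$
\sigma_\varphi=\sigma_x\cos\varphi+\sigma_y\sin\varphi,\qquad R_\varphi(\theta)=e^{-i\theta\sigma_\varphi/2}.
$$
Then $R_\varphi(-\theta)=\sigma_zR_\varphi(\theta)\sigma_z$. For $U,V\in SU(2)$ the operator norm satisfies
$$
\|U-V\|^2=2\bigl(1-\tfrac12\operatorname{Tr}V^\dagger U\bigr).\tag{2.1}
$$
The following proposition is due to Low, Yoder and Chuang [7]. We include a proof in our notation.

**Proposition 2.1.** *(i) Let $S(\theta)$ be an $SU(2)$-valued trigonometric polynomial of degree at most $D$, with $S(0)=I$ and $S(-\theta)=\sigma_zS(\theta)\sigma_z$. Then $S$ is a product of $2D$ factors $R_{\varphi_j}(\theta)$.*

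*(ii) Let $X$ and $Y$ be real trigonometric polynomials of degree at most $D$, with $X$ even, $Y$ odd and $X^2+Y^2\le1$. Then there are real trigonometric polynomials $Q_e$ (even) and $Q_o$ (odd) of degree at most $D$ such that*
$$
XI+i(Y\sigma_x+Q_o\sigma_y+Q_e\sigma_z)\in SU(2).\tag{2.2}
$$

*Proof.* (i) Let $D>0$ and let $N$ be the coefficient of $e^{iD\theta}$. The coefficient of $e^{-iD\theta}$ is $\sigma_zN\sigma_z$, so unitarity gives $N^\dagger\sigma_zN=0$. Hence the range of $N$ lies in the $(-1)$-eigenspace of some $\sigma_\varphi$. The frequencies of $R_\varphi(-\theta)S(\theta)$ then lie between $-D+\frac12$ and $D-\frac12$. Repeat this step $2D$ times.

(ii) By the Fejér–Riesz theorem, $1-X^2-Y^2=|\sum_{|k|\le D}q_ke^{ik\theta}|^2$ with real $q_k$. Write this sum as $Q_e+iQ_o$. $\square$

We shall specify $X$ and $Y$ through the two combinations
$$
f_+=X\cos\vartheta+Y\sin\vartheta,\qquad f_-=X\cos(\vartheta-\chi)+Y\sin(\vartheta-\chi),
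$$
where $C=\cos\chi\ne\pm1$. They satisfy $X^2+Y^2=(f_+^2+f_-^2-2Cf_+f_-)/\sin^2\chi$. Suppose that $f_\pm=C+(1-C)G(\pm x)$ for some function $G$, and put
$$
p=1-G(x),\qquad q=G(-x).
$$
Substitution shows that $X^2+Y^2\le1$ is equivalent to
$$
(p-q)^2\le2(1+C)\,p\,(1-q).\tag{2.3}
$$
So we need a function $G$ that rises from $G(-1)=0$ to $G(1)=1$, is very flat at both points, and satisfies (2.3).

Let $r\ge1$. A *profile on $[-r,r]$* is a finite sum
$$
u(x)=\sum_j m_j\log|1-x/s_j|,\qquad \sum_j m_j/s_j=0,
$$
with positive rational *masses* $m_j$ and distinct real *nodes* $s_j\ne0$, including $\pm1$. We require numbers $c>0$ and $\beta$, with $\beta=1$ if $r=1$ and $1<\beta<r$ otherwise, such that $1$ is the only node in $[0,\beta]$ and:

- **(P1)** $2u(-x)-u(x)\le-cx^2$ for $0\le x\le\beta$, $x\ne1$.
- **(P2)** If $r>1$, then $M=\max_{[1,\beta]}u<0$, and both $u(x)$ and $2u(-x)$ are at most $M-c$ for $\beta\le x\le r$.

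A profile is strictly concave on $[0,1)$ and has $u(0)=u'(0)=0$. With (P1) and (P2) this gives $u(x)\le-c'x^2$ on $[-r,r]$ for some $c'>0$. Thus the origin is the only saddle point that contributes to integrals of $e^{nu}$.

In the constructions, $n$ runs through multiples of a fixed integer, chosen so that every $nm_j$ is divisible by $4$. We identify $e^{nu}$ with the polynomial $\prod(1-x/s_j)^{nm_j}$. This restriction on $n$ is harmless, because all our minimal costs are nondecreasing in $n$.

**Proposition 2.2.** *Let $u$ be a profile on $[-r,r]$. Let $\ell$ be continuous on $[-r,r]$, with $\ell(0)=\sqrt{|u''(0)|/2\pi}$. Suppose that on $[0,\beta]\setminus\{1\}$ the function $\ell(x)$ has the sign of $1-x$ and $\ell(-x)^2/\ell(x)$ is bounded. Let $0\le x_n=o(n^{-1/2})$, and let $G=G_n\in C^1[-r,r]$ satisfy $G(-1)=0$, $G(1)=1$ and*
$$
G'(x)=\sqrt n\,\ell(x)e^{nu(x)}(1+o(1))\quad\text{uniformly for }x_n\le|x|\le r.
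$$
*Then, uniformly for $x_n\le x\le r$,*
$$
0\le p\le\tfrac12+o(1),\qquad |q|\le\tfrac12+o(1),\qquad (p-q)^2\le o(1)\,p .
$$
*In particular, for fixed $C>-1$, inequality (2.3) holds there for large $n$.*

*Proof.* We have $p(x)=\int_x^1G'(t)\,dt$ and $q(x)=\int_x^1G'(-t)\,dt$. The bounds $\frac12+o(1)$ follow from Laplace's method.

On $[x_n,\beta]$ the derivative $G'(t)$ has the sign of $1-t$. Hence $p\ge0$ there, and the Cauchy–Schwarz inequality gives
$$
(p-q)^2\le p\,J_n,\qquad J_n=\int_{x_n}^\beta\frac{(G'(t)-G'(-t))^2}{|G'(t)|}\,dt .
$$
By (P1), the integrand is $O(\sqrt n\,e^{-c''nt^2})$ with $c''>0$. For $t=s/\sqrt n$ with $s>0$ fixed, $G'(-t)/G'(t)\to1$. Dominated convergence gives $J_n\to0$.

If $r>1$, then $p(\beta)\ge e^{n(M-c/2)}$ for large $n$, and $p(\beta)\to0$. By (P2), both $|p(x)-p(\beta)|$ and $|q(x)-q(\beta)|^2$ are $O(ne^{n(M-c)})=o(p(\beta))$ on $[\beta,r]$. The estimates therefore extend to that interval. $\square$

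## 3. Three extremal functions

The use of potentials to study polynomials with prescribed zeros of high order is classical; see [9]. Our problem has the additional constraint $2u(-x)\le u(x)$, which couples opposite points. Couplings of this kind, and the trigonometric parametrization below, are familiar from the $O(n)$ matrix model [3]. We verify directly all the properties that we use.

### 3.1. Construction of the functions

Let
$$
h(\zeta)=2\cos\bigl(\tfrac13\arccos\zeta\bigr),\qquad k(\zeta)=h(\zeta)-\zeta h'(\zeta).
$$
These functions are analytic outside $(-\infty,-1]$. We have $h(0)=\sqrt3$, $h(1)=2$, $h(-1)=1$ and $k(\zeta)=\sqrt3+O(\zeta^2)$. For $\xi>0$,
$$
h(\cosh\xi)=2\cosh\tfrac\xi3,\qquad h(-\cosh\xi-i0)=\cosh\tfrac\xi3-i\sqrt3\sinh\tfrac\xi3 .\tag{3.1}
$$
The identity
$$
k(\cos\xi)=2\cos\tfrac\xi3\,\Bigl(1-\frac{\tan(\xi/3)}{3\tan\xi}\Bigr)
$$
and its hyperbolic counterpart show that $k>0$ on $(-1,\infty)$.

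Define $\xi_0>0$ by $\tanh\xi_0\tanh(\xi_0/3)=\frac13$. Then $t_0=\tanh(\xi_0/3)$ satisfies $3t_0^4+6t_0^2=1$, so $t_0^2=2/\sqrt3-1$. Let $\lambda=0.6627\ldots$ be the Laplace limit constant, defined by
$$
\lambda e^{\sqrt{1+\lambda^2}}=1+\sqrt{1+\lambda^2}.
$$
Put
$$
\begin{aligned}
&\tau_1=\sqrt3,&&b_1=1,\\
&\tau_2=2\sqrt3\,(2-\sqrt3)/t_0=2\sqrt{6\sqrt3-9},&&b_2=\cosh\xi_0=1.88\ldots,\\
&\tau_3=4\lambda,&&b_3=\sqrt{1+\lambda^{-2}}=1.81\ldots .
\end{aligned}
$$
For $\operatorname{Im}z>0$ let
$$
w_1=\frac{z\,h(1/z)}{z^2-1},\qquad
w_2=\frac{\tau_2}{\sqrt3}\,\frac{z\sqrt{b_2^2-z^2}}{z^2-1}\,k\Bigl(\frac{b_2}z\Bigr),\qquad
w_3=\tau_3\frac{z\sqrt{b_3^2-z^2}}{z^2-1},
$$
with square roots that are positive at the origin. Define
$$
W_j(z)=\operatorname{Re}\int_0^zw_j(\zeta)\,d\zeta,\qquad W_j(\bar z)=W_j(z).
$$
We omit the index $j$ from $b_j$ and $W_j$ when it is clear. For a measure $\mu$ on the real line we write
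$$
E_\mu(z)=\int e(z/s)\,d\mu(s),\qquad e(t)=\log|1-t|+\operatorname{Re}t .
$$

**Proposition 3.1.** *The functions $W_j$ have the following properties.*

*(a) $W_j=E_{\mu_j}$ for a positive measure $\mu_j$. For $j=1,2,3$ its atoms at $1$ and $-1$ have masses $(1,\frac12)$, $(2,1)$, $(2,2)$ respectively. The remaining part has a density supported on*
$$
\Gamma_1=[-1,0],\qquad\Gamma_2=(-\infty,0]\cup[b,\infty),\qquad\Gamma_3=(-\infty,-b]\cup[b,\infty).
$$
*For $j=1,2$ the density at $-s$ is $c_js^{2/3}+O(s^{4/3})$ as $s\downarrow0$, with $c_j>0$. Also $W_j(z)=O(|z|^{5/3})$ at the origin.*

*(b) $W_j$ decreases on $[0,1)$. For $j=2,3$ it increases on $(1,b]$, has $W_j'(b)=0$, and vanishes for real $|x|\ge b$. For $j=1,2$ we have $2W_j(-x)=W_j(x)$ on $[0,b]$. The function $W_3$ is even.*

*(c) At infinity $W_1=\sqrt3\log|z|+O(1)$; the measure $\mu_1$ has mass $\sqrt3$, and $\int d\mu_1/s=0$. For $j=2,3$ we have $W_j=\tau_j|\operatorname{Im}z|+O(1)$ at infinity, the density is $\tau_j/\pi+O(s^{-2})$, and $\int_{-r}^rd\mu_j/s=O(r^{-2})$.*

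*Proof.* The Riesz measure of $W_j$ has density $-\pi^{-1}\operatorname{Im}w_j(x+i0)$, and its atoms are the residues of $w_j$ at $\pm1$. For $0<s<b$ put $\cosh\xi=b/s$. By (3.1), the densities at $-s$ for $j=1$ and $j=2$ are
$$
\frac{\sqrt3\,s\sinh(\xi/3)}{\pi(1-s^2)},\qquad
\frac{\tau_2\,s\sqrt{b^2-s^2}}{\pi(1-s^2)}\Bigl(\sinh\tfrac\xi3-\tfrac13\coth\xi\cosh\tfrac\xi3\Bigr).
$$
The last bracket has the sign of $\xi-\xi_0$, which is the sign of $1-s$. Both densities are therefore nonnegative, and they have the stated expansion at $0$. The densities on $|x|>b$ for $j=2,3$ are positive because $k>0$.

The residues of $w_1$ and $w_3$ can be read off. For $w_2$ we use
$$
k(b)=\frac2{\cosh(\xi_0/3)},\qquad k(-b-i0)=\tfrac12k(b),\qquad \frac{\sinh\xi_0}{\cosh(\xi_0/3)}=(2+\sqrt3)\,t_0 ,
$$
which give the residues $2$ and $1$.

For $\zeta>1$, (3.1) gives $\operatorname{Re}h(-\zeta-i0)=\frac12h(\zeta)$, and the same relation holds for $k$. Hence $2W_j(-x)=W_j(x)$ on $[0,b]$ for $j=1,2$. Monotonicity follows from the sign of $w_j$.

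For $j=2,3$ the function $w_j$ is imaginary on $|x|>b$, so $W_j$ is constant on each of these two rays. Since $w_j=-i\tau_j+O(z^{-2})$, the two constants are equal. For $j=2$ they are $W(b)$ and $\frac12W(b)$, so they vanish. For $j=3$, integration gives
$$
W(b)=\tau_3\bigl(\lambda^{-1}\log(b+\lambda^{-1})-b\bigr),
$$
which is zero by the definition of $\lambda$.

The growth statements follow from the expansions of $w_j$ at infinity. The statements about $\int d\mu_j/s$ follow by integrating $w_j(z)/z$ around a large upper half-disc and taking imaginary parts.

Finally, $W_j-E_{\mu_j}$ is harmonic in the plane, and its mean modulus on $|z|=\varrho$ is $O(\varrho\log\varrho)$. It is therefore affine. It is $o(|z|)$ at the origin, so it vanishes. $\square$

### 3.2. Details on the comparison

Let $I_x$ be the closed segment joining $x$ and $1$. We use the following form of the maximum principle [8, Theorem 3.6.9]. On a domain with nonpolar boundary, a subharmonic function that is bounded above is bounded by its boundary values, even if finitely many boundary points are disregarded.

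**Proposition 3.2.** *Let $\Lambda$ be subharmonic in $\mathbb C$, with $\Lambda-W_j$ bounded above near $\pm1$, and let $0<\tau<\tau_j$. If $j=1$, assume that $\Lambda\le\tau\log|z|+O(1)$ at infinity. If $j=2,3$, assume that $\Lambda\le\tau|\operatorname{Im}z|$ everywhere. If $j=1,2$, assume also that*
$$
2\Lambda(-x)\le\max_{I_x}\Lambda,\qquad0\le x\le b,\ x\ne1.\tag{3.2}
$$
*Then $\Lambda<0$ on $[0,1]$.*

*Proof.* The difference $\Delta=\Lambda-W$ is subharmonic outside $\Gamma_j\cup\{\pm1\}$ and has a finite supremum $M$. For $j=2,3$ we have $\Delta\le0$ on $|x|\ge b$. For $j=1,2$, Proposition 3.1(b) gives $\max_{I_x}W=W(x)=2W(-x)$, so (3.2) gives $\Delta(-x)\le M/2$. The maximum principle yields $M\le\max(0,M/2)$. Hence $M\le0$, and $\Lambda<0$ on $(0,1]$.

To treat the origin, put
$$
g_1=\log\bigl|1+2z+2\sqrt{z^2+z}\bigr|,\qquad g_2=\operatorname{Re}\sqrt{z(b-z)},\qquad g_3=\operatorname{Re}\sqrt{b^2-z^2},
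$$
with the branches that make $g_j$ positive and harmonic off $\Gamma_j$. The function $\Delta+(\tau_j-\tau)g_j$ is bounded above and is nonpositive on $\Gamma_j$. Thus
$$
\Lambda\le W-(\tau_j-\tau)g_j .
$$
For $j=3$ this gives $\Lambda(0)<0$. For $j=1,2$ it gives $\Lambda(z)\le-c\operatorname{Re}\sqrt z+O(|z|^{3/2})$ near $0$, with $c>0$. The mean over a small circle is then negative, and again $\Lambda(0)<0$. $\square$

The functions $\Lambda$ arise as limits. We use the following compactness theorem [5, Theorems 3.2.12 and 3.2.13]. Suppose that subharmonic functions $\Lambda_n$ on $\mathbb C$ are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\Lambda$, and along it $\limsup\max_K\Lambda_n\le\max_K\Lambda$ for every compact set $K$.

**Proposition 3.3.** *For infinitely many $n$, let $f_n$ be entire with $|f_n(z)|\le e^{\tau n|\operatorname{Im}z|}$. Suppose that $\max_J|f_n'|$ is bounded away from zero on a fixed real segment $J$. Then a subsequence of $n^{-1}\log|f_n'|$ converges to a subharmonic function $\Lambda\le\tau|\operatorname{Im}z|$ with the following properties.*

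*(i) $\max_J\Lambda\ge0$.*

*(ii) If each $f_n'$ vanishes to order at least $mn$ at $z_0$, then $\Lambda\le m\log|z-z_0|+O(1)$ near $z_0$.*

*(iii) Let $I,I'$ be real segments of positive length. If $\max_{I'}|f_n-c_n|^2\le\mathrm{const}\cdot\max_I|f_n'|$ for some numbers $|c_n|\le1$, then $2\max_{I'}\Lambda\le\max_I\Lambda$.*

*Proof.* Cauchy's estimate gives $|f_n'|=O(ne^{\tau n|\operatorname{Im}z|})$. The compactness theorem gives the limit and (i), and Schwarz's lemma gives (ii).

For (iii), let $M>\max_I\Lambda$. Then $|f_n-c_n|\le e^{nM/2}$ on $I'$ for large $n$. By the two-constants theorem [8, Theorem 4.3.7], for each $\varepsilon>0$ the bound $e^{n(M/2+\varepsilon)}$ holds on a complex neighbourhood of $I'$ that does not depend on $n$. Cauchy's estimate now gives $\Lambda\le M/2+\varepsilon$ near $I'$. $\square$

### 3.3. Details on the discretization

The functions $W_j$ are not profiles, but they can be replaced by profiles at an arbitrarily small relative cost in mass.

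**Proposition 3.4.** *Let $\delta>0$.*

*(i) There is a profile on $[-1,1]$ with nodes in $[-1,0)\cup\{1\}$ and total mass less than $\sqrt3+\delta$. Its mass at $1$ is at least $1$, and exceeds the sum of the other masses by at least $\frac14$.*

*(ii) For $j=2,3$ and every large odd integer $r$, there is a profile on $[-r,r]$ with mass at least $2$ at the node $1$ and total mass less than $(\tau_j+\delta)r$. For $j=3$ it can be taken even.*

*Proof.* Fix a small rational $\varepsilon>0$. We modify $\mu_j$ in three steps. At the end of each step we have a compactly supported positive measure $\mu$ with $\int d\mu/s=0$, so that $u=E_\mu=\int\log|1-x/s|\,d\mu(s)$.

*Step 1: strict inequalities and compact support.* For $j=1$ take $u=W_1+\varepsilon\log|1-x^2|$. Then (P1) holds.

For $j=2,3$ let $\nu$ be the signed measure with density
$$
\frac{\tau_j}\pi\Bigl(\frac{r\,\mathbf 1_{|s|<r}}{\sqrt{r^2-s^2}}-1\Bigr).
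$$
The integrals $\int_0^\infty\log|1-x^2/s^2|\,ds$ and $\int_0^r\log|1-x^2/s^2|\,(r^2-s^2)^{-1/2}ds$ vanish for $|x|\le r$. Hence $E_\nu=0$ on $[-r,r]$.

Let $\mu'$ be the sum of $\mu_j$ restricted to $[-r,r]$ and $\nu$ restricted to $2\le|s|<r$. If necessary, add an atom at $2r$ or $-2r$ to make $\int d\mu'/s=0$; by Proposition 3.1(c) its mass is $O(1/r)$. The measure $\mu'$ is positive and has mass $\tau_jr+O(1)$. The discarded parts of $\mu_j+\nu$ have density $O(s^2/r^2)$ on $|s|<2$ and $O(s^{-2})$ on $|s|>r$. Therefore
$$
E_{\mu'}(x)=W(x)+O\bigl(\min(x^2,1)/r\bigr),\qquad|x|\le r.
$$

Take $u=E_{\mu'}+\varepsilon v_r$, where $v_r(x)=\log|T_r(x/r)/x|$ and $T_r$ is the Chebyshev polynomial. This adds mass $\varepsilon(r-1)$, all of it outside $[-2,2]$. We have $v_r(x)\le-\log|x|$ on $[-r,r]$. Also $v_r\to v=\log|\sin x/x|$ on $[-3,3]$, uniformly with all derivatives.

Since $W'(b)=0$ and $v'(b)<0$, the function $W+\varepsilon v$ decreases strictly on some interval $[\beta_0,b]$ with $\beta_0>1$. Choose $\beta\in(\beta_0,b)$. For $x\ge0$ we have $2W(-x)\le W(x)\le0$. Moreover $v$ decreases on $[0,3]$, and $-\log3<v(b)$. These facts give (P1) and (P2) for large $r$. From now on $r$ is fixed.

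*Step 2: a gap at the origin, for $j=1,2$.* Remove the mass on $(-\eta,0)$. Restore $\int d\mu/s=0$ by adding an atom of mass $O(\eta^{2/3})$ at $-\frac12$. On $1\le|x|\le r$ this changes $u$ by $O(\eta^{2/3})$, so (P2) persists for small $\eta$.

For (P1), put
$$
\kappa(t)=2e(t)-e(-t),\qquad\kappa'(t)=-\frac{t(1+3t)}{1-t^2}\qquad(t>0).
$$
The function $\kappa$ is first negative and then positive. It is $O(t^2)$ at $0$ and $O(t)$ at infinity. Integration by parts and the formula $\mathrm{PV}\!\int_0^\infty t^{a-1}(1-t^2)^{-1}dt=\frac\pi2\cot\frac{\pi a}2$, valid for $0<a<2$, give
$$
\int_0^\infty\kappa(t)t^{-8/3}dt=-\frac{3\pi}{10}\Bigl(\cot\frac\pi6+3\cot\frac{2\pi}3\Bigr)=0 .
$$
Hence $\int_y^\infty\kappa(t)t^{-8/3}dt\ge0$ for every $y>0$. The removal changes $2u(-x)-u(x)$ by
$$
-\int_0^\eta\kappa(x/s)\bigl(c_js^{2/3}+O(s^{4/3})\bigr)ds
\le\mathrm{const}\cdot x^{7/3}\!\int_{x/\eta}^\infty|\kappa(t)|t^{-10/3}dt
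\le\mathrm{const}\cdot\eta^{1/3}x^2 .
$$
The new atom adds at most $O(\eta^{2/3})x^2$. So (P1) also persists for small $\eta$.

*Step 3: finitely many nodes.* Keep the atoms at $\pm1$. The rest of the measure, say $\mu''$, has compact support disjoint from $[0,\beta]$. Cut it into pieces carried by short intervals, symmetrically if $j=3$. Replace each piece by one atom of slightly smaller rational mass, placed so that $\int d\mu''/s$ is unchanged. As the subdivision is refined, the resulting measures $\mu_k$ converge weakly to $\mu''$.

The kernel $e(x/s)/x^2$, with the value $-1/(2s^2)$ at $x=0$, is upper semicontinuous, and it is continuous for $x\ne s$. Hence $E_{\mu_k}(x)/x^2$ converges uniformly on $[0,\beta]$. At every other point,
$$
\limsup E_{\mu_k}(x_k)/x_k^2\le E_{\mu''}(x)/x^2\qquad\text{whenever }x_k\to x.
$$
The mass at $1$ is at most twice the mass at $-1$, so $2u(-x)-u(x)$ extends upper semicontinuously to $x=1$. Before the subdivision, its value there is $-\infty$ for $j=1,3$, and it is continuous there for $j=2$. By compactness, (P1) and (P2) hold for all fine subdivisions, with a smaller $c$.

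The bounds on the total mass hold if $\varepsilon$ and $\eta$ are small. In case (i), the excess of the mass at $1$ over the remaining mass is arbitrarily close to $2-\sqrt3>\frac14$. $\square$

## 4. Asymptotic length of sequences of $2\pi$ pulses

A faulty pulse with target $R_0(2\pi\gamma)$ produces $R_0(2\pi\gamma+\gamma\theta)$, where $\theta=2\pi\epsilon$. A faulty $2\pi$ pulse produces $-R_\varphi(\theta)$. Following [6], let $L_n(\gamma)$ be the least even $L$ for which there are real phases with
$$
S(\theta)=R_{\varphi_1}(\theta)\cdots R_{\varphi_L}(\theta)=R_0(-\gamma\theta)+O(\theta^{n+1}).\tag{4.1}
$$
Second order sequences were found by Wimperis [12], and sequences of every order by Brown, Harrow and Chuang [1]. In [6] it is shown that $L>n$ is necessary for general $\gamma$. The length $2n$ is attained there for all $n$ when $\gamma$ is small, and numerically for arbitrary angles when $n\le12$.

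**Theorem 4.1.** *For every real $\gamma\notin\mathbb Z$,*
$$
\lim_{n\to\infty}\frac{L_n(\gamma)}n=\sqrt3 .
$$

The proof occupies the next two subsections. We put $C=\cos\pi\gamma$, so that $|C|<1$.

### 4.1. The lower bound

For a sequence satisfying (4.1), let $f(\theta)=\frac12\operatorname{Tr}\bigl(R_0(\gamma\theta)S(\theta)\bigr)$. This function is entire, even, real on the real axis, and bounded by $e^{(L+|\gamma|)|\operatorname{Im}\theta|/2}$. Since $S$ is $2\pi$-periodic,
$$
f(\theta+2\pi)+f(\theta-2\pi)=2Cf(\theta).\tag{4.2}
$$
Also $f(2\pi+\theta)-C$ is half the trace of $R_0(2\pi\gamma)(R_0(\gamma\theta)S(\theta)-I)$. By (2.1), for real $\theta$,
$$
1-f(\theta)=O(\theta^{2n+2}),\qquad|f(2\pi\pm\theta)-C|^2\le2(1-f(\theta)).\tag{4.3}
$$
Taking $\theta=\pi$ shows that $1-f(\pi)$ is bounded below by a positive constant that depends only on $C$.

Suppose that $L_n+|\gamma|\le\tau n$ for infinitely many $n$, with $\tau<\sqrt3$. Apply Proposition 3.3 with $J=[0,\pi]$. We obtain a subharmonic function $\Lambda\le\frac\tau2|\operatorname{Im}\theta|$, invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\bar\theta$, with $\max_J\Lambda\ge0$. By (4.3),
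$$
\Lambda\le2\log|\theta|+O(1)\ \text{ near }0,\qquad\Lambda\le\log|\theta-2\pi|+O(1)\ \text{ near }2\pi,
$$
and
$$
2\Lambda(2\pi-\theta)\le\max_{[0,\theta]}\Lambda,\qquad0<\theta\le\pi.\tag{4.4}
$$
Relation (4.2) gives, almost everywhere and hence everywhere,
$$
B(\theta):=\max\{\Lambda(\theta),\Lambda(\theta-2\pi)\}=\max\{\Lambda(\theta),\Lambda(\theta+2\pi)\}.
$$
Thus $B$ is subharmonic, even and $2\pi$-periodic. On the line $\operatorname{Re}\theta=\pi$ we have $\theta-2\pi=-\bar\theta$, so $B=\Lambda$ there.

Put $z=\cos(\theta/2)$ and define
$$
\widetilde\Lambda(z)=\Lambda(\theta)\quad(|\operatorname{Re}\theta|\le\pi),\qquad
\widetilde\Lambda(z)=B(\theta)\quad(|\operatorname{Re}\theta-2\pi|\le\pi).
$$
By the symmetries, $\widetilde\Lambda$ is well defined and is subharmonic in the half-planes $\operatorname{Re}z>0$ and $\operatorname{Re}z<0$. Near the imaginary axis it lies between $\Lambda$ and $B$, which agree on that axis. Hence it is subharmonic in $\mathbb C$.

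The bounds above show that $\widetilde\Lambda-W_1$ is bounded above near $\pm1$, and that $\widetilde\Lambda\le\tau\log|z|+O(1)$ at infinity. Condition (3.2) follows from (4.4), because $B(2\pi-\theta)=\max\{\Lambda(2\pi-\theta),\Lambda(\theta)\}$ and $\Lambda\le0$ on the real axis. Proposition 3.2 gives $\Lambda<0$ on $J$, a contradiction. Thus $\liminf L_n/n\ge\sqrt3$.

### 4.2. Construction of the sequence

Take the profile $u$ of Proposition 3.4(i), and put
$$
P(z)=(1-z^2)e^{nu(z)},\qquad\rho(\theta)=\frac{P(z)}{P(-z)},\qquad z=\cos\frac\theta2 .
$$
The function $\rho$ is analytic and bounded in some vertical strip around the imaginary axis. The condition on the masses gives
$$
0\le\rho(i\eta)\le\Bigl(\frac{z-1}{z+1}\Bigr)^{n/4}=\bigl(\tanh\tfrac{|\eta|}4\bigr)^{n/2},\qquad\eta\in\mathbb R.\tag{4.5}
$$

We want $f'$ to be close to a multiple of $\sin(\theta/2)P(z)$, but $f$ must also satisfy (4.2). We achieve this with a slowly varying factor. For $|\operatorname{Re}\theta|<2\pi$ let
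$$
(K\psi)(\theta)=\frac1{8\pi}\int_{-\infty}^\infty\frac{\psi(i\eta)\,d\eta}{\cos\frac14(\theta-i\eta)} .
$$
We have $K1=\frac12$, and the kernel is positive when $\theta$ is imaginary. Hence the equation
$$
\psi(\theta)=\sec\tfrac\theta4-2C\,K(\rho\psi)(\theta)\tag{4.6}
$$
is a fixed point equation for a contraction on the bounded continuous functions on the imaginary axis. Its solution is real and even there, with $|\psi|\le(1-|C|)^{-1}$. Formula (4.6) extends $\psi$ analytically to $|\operatorname{Re}\theta|<2\pi$.

Now $\rho\psi$ is bounded and analytic near the imaginary axis. Shifting the contour continues $K(\rho\psi)$, as a bounded function, slightly beyond the lines $\operatorname{Re}\theta=\pm2\pi$. The residue theorem gives, near the imaginary axis,
$$
K(\rho\psi)(\theta+2\pi)+K(\rho\psi)(\theta-2\pi)=\rho(\theta)\psi(\theta).
$$
Put $F(\theta)=P(\cos\frac\theta2)\psi(\theta)$. The zeros of $P$ cancel the poles of the secant at $\pm2\pi$, and we obtain
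$$
F(\theta+2\pi)+F(\theta-2\pi)=-2CF(\theta).
$$
This relation extends $F$ to an even entire function, real on the real axis. In the strip $|\operatorname{Re}\theta|\le2\pi$ it is $O(e^{\frac12\deg P\,|\operatorname{Im}\theta|})$.

For $0\le\theta<2\pi$ and even integrands, the kernel of $K$ can be replaced by its real part. This is positive, has mass $\frac12$, and is $O(e^{-|\eta|/4})$ for $|\eta|\ge1$, uniformly in $\theta$. By (4.5), $K(\rho\psi)\to0$ uniformly on this interval. Therefore
$$
F(\theta)=\sqrt2\,(1-z)\sqrt{1+z}\;e^{nu(z)}(1+o(1)),\qquad0\le\theta\le2\pi.\tag{4.7}
$$

Define $f$ by $f'=-c_n\sin(\theta/2)F(\theta)$. Then $f'$ satisfies (4.2). Since $C\ne1$, we can choose the constant of integration so that $f$ does too. In particular $f(2\pi)=Cf(0)$. Choose $c_n>0$ so that $f(0)-f(2\pi)=1-C$. Then $f(0)=1$ and $1-f(\theta)=O(\theta^{2n+2})$.

On $[0,2\pi]$ write $f=C+(1-C)G(z)$, so that $G(1)=1$ and $G(-1)=0$. By (4.7) and Laplace's method, Proposition 2.2 applies with $r=1$, $x_n=0$ and $\ell(z)$ proportional to $(1-z)\sqrt{1+z}$. Thus (2.3) holds for $0\le z\le1$ when $n$ is large.

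Finally, determine entire functions $X$ and $Y$ from the cases $j=0,1$ of
$$
f(\theta+2\pi j)=X(\theta)\cos\bigl(\tfrac12\gamma\theta+\pi\gamma j\bigr)+Y(\theta)\sin\bigl(\tfrac12\gamma\theta+\pi\gamma j\bigr).\tag{4.8}
$$
The determinant of this system is $\sin\pi\gamma\ne0$. By (4.2), equation (4.8) holds for all integers $j$. Uniqueness then shows that $X$ and $Y$ are $2\pi$-periodic, with $X$ even and $Y$ odd. Their growth in $-2\pi\le\operatorname{Re}\theta\le0$ shows that they are trigonometric polynomials of degree $D\le\frac12(\deg P+1+|\gamma|)$.

For $0\le\theta\le\pi$, the cases $j=0,-1$ of (4.8) are the combinations $f_\pm$ of Section 2, with $\chi=\pi\gamma$. Hence $X^2+Y^2\le1$ on this interval, and by symmetry on the whole real line. Since $X(0)=1$, Proposition 2.1 gives a product $S$ of $2D$ pulses of the form (2.2). It satisfies $\frac12\operatorname{Tr}(R_0(\gamma\theta)S(\theta))=f(\theta)$, so (2.1) yields (4.1).

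The length is at most $(\sqrt3+\delta)n+O(1)$, and $\delta$ is arbitrary. This proves Theorem 4.1. $\square$

**Remark 4.2.** The simplest profile is $u=\log|1-x^2|$. It has mass $2$ and corresponds to the length $2n$. The saving comes from the unequal orders of flatness in (4.3). Our estimates do not identify the first $n$ for which $L_n(\gamma)<2n$.

## 5. Asymptotic area of a general gate

Now allow any integrable amplitude $\Omega(t)$ and any measurable phase $\varphi(t)$. Let $U(a)$ be the final value of the solution of
$$
i\dot U=\tfrac a2\,\Omega(t)\sigma_{\varphi(t)}U,\qquad U|_{t=0}=I,
$$
where $a=1+\epsilon$. The *area* of the control is $A=\int|\Omega|\,dt$. For $V\in SU(2)$ let $A_n(V)$ be the infimum of the areas for which
$$
U(a)=V+O((a-1)^{n+1}).
$$
After a change of time variable, $A_n(V)$ is also the infimum of the durations under the bound $|\Omega|\le1$.

The shortest families known to us, those of [6] and of Gevorgyan and Vitanov [4], have area about $2\pi n$. Time-optimal robust gates are computed numerically in [2].

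**Theorem 5.1.** *If $V\in SU(2)$ is neither diagonal nor antidiagonal, then*
$$
\lim_{n\to\infty}\frac{A_n(V)}n=2\tau_2=4\sqrt{6\sqrt3-9}=4.7198\ldots .
$$

This includes the Hadamard gate and all $R_\varphi(\chi)$ with $\chi\notin\pi\mathbb Z$. The proof is given in the next three subsections.

### 5.1. The lower bound

The function $U$ is entire. It satisfies $\|U(a)\|\le e^{A|\operatorname{Im}a|/2}$, $U(0)=I$ and $U(-a)=\sigma_zU(a)\sigma_z$. Put $f(a)=\frac12\operatorname{Tr}V^\dagger U(a)$. As in (4.3), for real $a$,
$$
1-f(a)=O((a-1)^{2n+2}),\qquad|f(-a)-f(-1)|^2\le2(1-f(a)).
$$
Moreover $f(0)=\frac12\operatorname{Tr}V<1$.

Suppose that areas $A\le2\tau n$, with $\tau<\tau_2$, suffice for infinitely many $n$. Apply Proposition 3.3 with $J=[0,1]$, taking $I=I_x$ and $I'=-I_x$ in part (iii). The limit $\Lambda$ satisfies the hypotheses of Proposition 3.2 with $j=2$, and it also has $\max_{[0,1]}\Lambda\ge0$. This contradiction proves that $\liminf A_n/n\ge2\tau_2$.

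### 5.2. Construction of the pulse

Write
$$
V=e^{i\alpha_1\sigma_z}R_0(-\chi)e^{i\alpha_2\sigma_z},\qquad0<\chi<\pi,
$$
and put $\alpha=\alpha_1+\alpha_2$ and $C=\cos\chi$. Take the profile $u$ of Proposition 3.4(ii) with $j=2$. Define the polynomial $G_0$ by
$$
G_0'(x)=c_n(1-x^2)e^{nu(x)},\qquad G_0(-1)=0,\quad G_0(1)=1.\tag{5.1}
$$
Laplace's method gives $c_n\sim\sqrt{n|u''(0)|/2\pi}$ and $G_0(0)\to\frac12$.

The condition $U(0)=I$ will prescribe one further value, at the origin. To meet it we add a narrow peak. Let $N\sim n^{2/3}$ be an odd integer, and put
$$
\Phi(x)=\Bigl(\frac{r\,T_N(x/r)}{Nx}\Bigr)^{20},\qquad
H(x)=(1-x^2)e^{nu(x)}\prod_j(1-x/s_j),\qquad G=G_0+d_n\Phi H .
$$
Define
$$
f=C+(1-C)G,\qquad X(x)=\frac{f(x)+f(-x)}{2\cos(\chi/2)},\qquad Y(x)=\frac{f(x)-f(-x)}{2\sin(\chi/2)} .
$$
Since $\Phi(0)H(0)=1$, we can choose a bounded sequence $d_n$ such that $X(0)=\cos\alpha$. We have $1-f=O((x-1)^{2n+2})$, and $X$ and $Y$ have degree at most $D=(\tau_2+\delta)rn+o(n)$. In the next subsection we show that $X^2+Y^2\le1$ on $[-r,r]$ for large $n$.

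Substitute $x=r\sin\theta$, and let $\widetilde S(\theta)$ be the matrix (2.2). By changing the sign of $Q_e$ if necessary, we obtain $\widetilde S(0)=e^{-i\alpha\sigma_z}$. Proposition 2.1(i) then applies to
$$
S(\theta)=e^{i\alpha_1\sigma_z}\widetilde S(\theta)e^{i\alpha_2\sigma_z}.
$$
Let $\theta_0=\arcsin(1/r)$. Then $U(a)=S(a\theta_0)$ is the propagator of $2D$ pulses, each of area $\theta_0$, and
$$
\tfrac12\operatorname{Tr}V^\dagger U(a)=f(r\sin a\theta_0)=1+O((a-1)^{2n+2}).
$$
By (2.1), the control has order $n$. Its area is
$$
2D\theta_0=2(\tau_2+\delta)\,n\,r\arcsin(1/r)+o(n).
$$
Letting $r\to\infty$ and then $\delta\to0$ gives $\limsup A_n/n\le2\tau_2$.

### 5.3. Details on the inequality $X^2+Y^2\le1$

On $[-r,r]$ we have $0\le\Phi\le1$. Put $x_n=n^{-7/12}$.

For $x_n\le|x|\le r$, the expression whose twentieth power is $\Phi$ is $O(n^{-1/12})$. By Markov's inequality its derivative is $O(N^2)$. Hence $n\Phi+|\Phi'|=O(1)$. The product over the nodes in $H$ cancels the poles of $u'$, so
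$$
(\Phi H)'=(1-x^2)e^{nu(x)}\,O(1).
$$
This is smaller than $G_0'$ by a factor $O(n^{-1/2})$. Proposition 2.2, with $\ell$ proportional to $1-x^2$, gives (2.3). Thus $X^2+Y^2\le1$ in this range.

For $|x|\le x_n$, the first derivatives of $G_0$ and $H$ are $O(\sqrt n)$ and their second derivatives are $O(n)$. Taking even and odd parts, we find
$$
X=X_0(1-\Phi)+\Phi\cos\alpha+O(nx^2),\qquad Y=O(\sqrt n\,|x|),
$$
where
$$
X_0=\frac{C+(1-C)G_0(0)}{\cos(\chi/2)}\longrightarrow\cos\frac\chi2\in(0,1).
$$
Consequently $X^2+Y^2\le1-c(1-\Phi)+O(nx^2)$ for some $c>0$. Also $1-\Phi\ge c'\min(1,N^2x^2)$ with $c'>0$. Since $nx_n^2\to0$ and $n/N^2\to0$, the term $O(nx^2)$ is $o(1-\Phi)$ uniformly. The inequality follows, and the proof of Theorem 5.1 is complete. $\square$

## 6. A few other targets

The gates excluded from Theorem 5.1 are the phase gates, which are diagonal, and the NOT gates, which are antidiagonal. For these the fidelity is equally flat at both points, and the cost is higher.

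We also consider population inversion. Let $A_n^{\rm inv}$ be the infimum of the areas for which $U_{11}(a)=O((a-1)^{n+1})$. The sequences of Torosov and Vitanov [10] achieve this with area about $\pi n$.

**Theorem 6.1.** *If $V\ne I$ is a diagonal or antidiagonal element of $SU(2)$, then*
$$
\lim_{n\to\infty}\frac{A_n(V)}n=8\lambda=5.3019\ldots .
$$
*For population inversion,*
$$
\lim_{n\to\infty}\frac{A_n^{\rm inv}}n=4\lambda=2.6509\ldots .
$$

*Proof.* We begin with the lower bounds. For the gates, $\sigma_zV\sigma_z=\pm V$, so the function $f$ of Section 5.1 is even or odd. Thus $f'$ vanishes to order at least $2n+1$ at both $1$ and $-1$. Propositions 3.3 and 3.2, with $j=3$, give $\liminf A_n/n\ge2\tau_3$.

For inversion take $f=1-2U_{11}U_{22}$. This function is even, has exponential type at most $A$, and is bounded by $1$ on the real axis. Hence $|f|\le e^{A|\operatorname{Im}a|}$. Also $f(0)=-1$ and $1-f=O((a-1)^{2n+2})$. The same two propositions give $\liminf A_n^{\rm inv}/n\ge\tau_3$.

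For the upper bounds, take the even profile of Proposition 3.4(ii) with $j=3$.

An antidiagonal $V$ has the representation of Section 5.2 with $\chi=\pi$. It depends only on $\alpha_1-\alpha_2$, so we may take $\alpha=\pi/2$. Put $X=0$ and $Y=2G_0-1$, with $G_0$ as in (5.1). Then $Y$ is odd, and $|Y|\le1$ on $[-r,r]$ by Proposition 2.2.

For $V=e^{i\alpha\sigma_z}$ take $\chi=0$, $Y=0$ and $X=1-(1-\cos\alpha)e^{nu}$.

In both cases $X(0)=\cos\alpha$, and the fidelity ($Y$ or $X$, respectively) is $1+O((x-1)^{2n})$. The last part of Section 5.2 gives controls of order at least $n-1$ and area at most $2(\tau_3+\delta)nr\theta_0+o(n)$.

For inversion let $Z=e^{nu/2}$, an even polynomial of degree $D\le\frac12(\tau_3+\delta)rn$. We have $Z(0)=1$ and $0\le Z\le1$ on $[-r,r]$. Since its zeros are real, $Z\ge1$ on the imaginary axis. Put $x^2=r^2(1-t^2)$. Then $(1-Z^2)/(1-t^2)$ is a polynomial in $t$ that is nonnegative on the real line. It therefore equals $|Q(t)|^2$ for a complex polynomial $Q$ of degree $D-1$. With $t=\cos\theta$, the matrix
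$$
S(\theta)=\begin{pmatrix}Z(r\sin\theta)&Q(t)\sin\theta\\-\overline{Q(t)}\sin\theta&Z(r\sin\theta)\end{pmatrix}
$$
satisfies the hypotheses of Proposition 2.1(i). The propagator $U(a)=S(a\theta_0)$ has $U_{11}=O((a-1)^n)$ and area $2D\theta_0$.

Letting $r\to\infty$ and then $\delta\to0$ completes the proof. $\square$

**Remark 6.2.** The minimal inversion times computed in [11] for $n=1,2,3$ are $1.86\pi$, $2.71\pi$ and $3.56\pi$. Their successive differences, $0.85\pi$, are already close to the limiting slope $4\lambda=0.8438\ldots\pi$.

## References

[1] K. R. Brown, A. W. Harrow and I. L. Chuang, Arbitrarily accurate composite pulse sequences. *Phys. Rev. A* **70** (2004), 052318.

[2] X. Cao, J. Cui, M. H. Yung and R.-B. Wu, Robust control of single-qubit gates at the quantum speed limit. arXiv:2309.05360 (2023).

[3] B. Eynard and C. Kristjansen, Exact solution of the $O(n)$ model on a random lattice. *Nuclear Phys. B* **455** (1995), 577–618.

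[4] H. L. Gevorgyan and N. V. Vitanov, Ultrahigh-fidelity composite rotational quantum gates. *Phys. Rev. A* **104** (2021), 012609.

[5] L. Hörmander, *Notions of Convexity*, Birkhäuser, Boston (1994).

[6] G. H. Low, T. J. Yoder and I. L. Chuang, Optimal arbitrarily accurate composite pulse sequences. *Phys. Rev. A* **89** (2014), 022341.

[7] G. H. Low, T. J. Yoder and I. L. Chuang, Methodology of resonant equiangular composite quantum gates. *Phys. Rev. X* **6** (2016), 041067.

[8] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, Cambridge (1995).

[9] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, Berlin (1997).

[10] B. T. Torosov and N. V. Vitanov, Smooth composite pulses for high-fidelity quantum information processing. *Phys. Rev. A* **83** (2011), 053420.

[11] L. Van Damme, Q. Ansel, S. J. Glaser and D. Sugny, Robust optimal control of two-level quantum systems. *Phys. Rev. A* **95** (2017), 063403.

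[12] S. Wimperis, Broadband, narrowband, and passband composite pulses for use in advanced NMR experiments. *J. Magn. Reson. A* **109** (1994), 221–231.
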